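\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\Sm}{\mathcal S}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbf R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\esp}[1]{\mathrm E\left[#1\right]}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Id}{\operatorname{Id}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{hyp}{Hypothesis}
\renewcommand{\thehyp}{\Alph{hyp}}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title{A short proof of the It\^o formula for integrals with respect to
Volterra processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
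We give a short proof of Decreusefond's It\^o formula for integrals of
anticipating cylindrical processes with respect to a Gaussian Volterra
process of arbitrary regularity. Given finitely many coordinates of the
noise, such an integral is Gaussian. The formula then follows from the
ordinary chain rule and one integration by parts. No Taylor expansion and
no sample-path estimate is used, and two derivatives of the function
suffice however rough the process is.
\end{abstract}

\section{Introduction}

Change of variable formulas for fractional Brownian motion have been
obtained by many methods, see for instance \cite{DU,AMN,CCM}. This process
is the basic example of a Gaussian Volterra process,
\[
  X_t=\int_0^t K(t,s)\dd B_s ,
\]
where $B$ is a Brownian motion and the kernel $K$ is deterministic.
Decreusefond \cite{D} developed a stochastic calculus for these processes
from the operator $\K=\frac{d}{dt}\circ K$. Its main result is an It\^o
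formula which allows an anticipating cylindrical integrand $u$ and any
index of regularity $\alpha\in(0,1)$. For $Z_t=\delta(\K_t^*u)$, it reads
\begin{equation}\label{eq:intro}
\begin{split}
 f(Z_t)=f(0)&+\delta\bigl(\K_t^*(u\,f'(Z))\bigr)
 +\frac12\int_0^t f''(Z_s)\,\frac{d}{ds}\|\K_s^*u\|^2\dd s\\
 &+\int_0^t f''(Z_s)\,u(s)\,\delta\bigl(\K_s^*(\K\nabla)_s u\bigr)\dd s .
\end{split}
\end{equation}
This is Theorem 6.1 of \cite{D}, in the numbering of the arXiv version.
Lemma 6.1 and Corollary 6.1 there are its counterparts for the
Stratonovich integral. The proof in \cite{D} uses a symmetric Taylor
expansion of order $2n_\alpha$, where $n_\alpha=\inf\{n:2n\alpha>1\}$. The
remainder is controlled by the H\"older regularity of $Z$, and the
intermediate terms by repeated integrations by parts. We know of no other
proof in this generality.

For deterministic $u$, and in particular for $u\equiv1$, much shorter
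proofs exist. One tests $f(Z_t)$ against a smooth functional and
differentiates in $t$ by means of the heat equation. See Bender
\cite{B03,B20}, whose $S$-transform argument is the closest to ours, and
also \cite{CN,HJT,AK,L}. We borrow this idea. These proofs use the
Gaussian law of $Z_t$, which is lost when $u$ is random. We recover it by
conditioning on the finitely many coordinates on which $u$ and the test
functional depend. The conditional mean is absolutely continuous in time,
and so is the difference between $\|\K_t^*u\|^2$ and the conditional
variance. The derivative of this difference cancels against one term of a
single integration by parts, and what is left is \eqref{eq:intro}.
Conditionally Gaussian processes also appear in \cite{B20}, through
subordination. Here the conditioning variables belong to the noise that is
being integrated, which accounts for the last term of \eqref{eq:intro}.

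We prove the three statements of \cite{D} together, for all $\alpha$ and
all $f\in\mathcal C_b^2$, without using any result of that paper. Two
conventions, implicit in \cite{D}, are needed for \eqref{eq:intro} to have
a meaning. The derivative of $\|\K_s^*u\|^2$ must be integrable in $s$,
and the first divergence must be defined by duality. We show that it is
the ordinary divergence whenever its argument exists as an
$\LL^2([0,1])$-valued variable with a moment of some order $p>1$.

Section \ref{sec:prelim} lists the classical tools. Section
\ref{sec:volterra} describes the processes and integrals and compares our
assumptions with those of \cite{D}. The proof is in Section \ref{sec:ito}.

\section{Preliminaries}\label{sec:prelim}

We write $\LL^p$ for $L^p([0,1])$, and $\langle\cdot,\cdot\rangle$ and
$\|\cdot\|$ for the scalar product and norm of $\LL^2$. A dot denotes a
right derivative in time. The space $\mathcal C_b^2$ consists of the
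$\mathcal C^2$ functions $f$ such that $f'$ and $f''$ are bounded.

\begin{lemma}\label{lem:heat}
Let $f\in\mathcal C_b^2$, let $N$ be a standard normal variable and set
\[
 Q_r(m,v)=\esp{f^{(r)}(m+\sqrt v\,N)},\qquad r=0,1,2 .
\]
Then $Q_0$ is $\mathcal C^1$ and Lipschitz on $\R\times[0,\infty)$, with
$\partial_mQ_0=Q_1$ and $\partial_vQ_0=\frac12Q_2$.
\end{lemma}
\begin{proof}
For $v>0$, differentiate under the expectation and use
$\mathrm E[Nf'(m+\sqrt vN)]=\sqrt v\,Q_2(m,v)$. The $Q_r$ are continuous
up to $v=0$, so the relations extend to the boundary. Finally, $Q_1$ and
$Q_2$ are bounded.
\end{proof}

We shall use the following classical form of the fundamental theorem of
calculus, see \cite{HT}.

\begin{prop}\label{prop:ftc}
If $a$ is continuous on $[0,1]$, has a finite right derivative at every
point of $(0,1)$, and $\dot a\in\LL^1$, then $a$ is absolutely continuous.
\end{prop}

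We work on the Wiener space of $B$. We denote by $\nabla$ the
Gross--Sobolev derivative, by $\D_{p,1}$ its domain in $L^p(\Omega)$ and
by $\delta$ its adjoint, so that $\delta h=\int_0^1h\dd B$ for
$h\in\LL^2$. Put $\nabla_kF=\langle\nabla F,k\rangle$. A functional is
\emph{cylindrical} if it has the form
\begin{equation}\label{eq:cyl}
 F=\varphi(\delta g_1,\dots,\delta g_n),\qquad g_j\in\LL^2,
\end{equation}
where $\varphi$ is smooth and grows at most polynomially, as do all its
derivatives. For such an $F$, for $h\in\LL^2$ and $G\in\D_{2,1}$, we have
\cite[Sections 1.2 and 1.3]{N}
\begin{equation}\label{eq:ibp}
 \delta(Fh)=F\,\delta h-\nabla_hF,\qquad
 \esp{G\,\delta(Fh)}=\esp{F\,\nabla_hG}.
\end{equation}
If $U$ is a finite sum of terms $Fh$ and $k\in\LL^2$, differentiating the
first identity gives
\begin{equation}\label{eq:comm}
 \nabla_k\,\delta U=\langle U,k\rangle+\delta(\nabla_kU).
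\end{equation}

\section{Volterra processes}\label{sec:volterra}

Let $K$ be a square integrable kernel, and set
$Kg(t)=\int_0^tK(t,s)g(s)\dd s$. Let $\Dom\K$ be the set of $g\in\LL^2$
such that $Kg=\int_0^\cdot\K g(s)\dd s$ for some $\K g\in\LL^2$. Since $K$
is bounded, $\K$ is a closed operator. Of Hypotheses 1 and 2 in \cite{D},
we retain only the following part.

\begin{hyp}\label{hyp:A}
$\Dom\K$ is dense in $\LL^2$.
\end{hyp}

Put $p_tx=x\mathbf 1_{[0,t)}$, and $\K_t^*x=\K^*p_tx$ when
$p_tx\in\Dom\K^*$. By the definition of an adjoint,
\begin{equation}\label{eq:adj}
 \langle\K_t^*x,g\rangle=\int_0^tx(s)\,\K g(s)\dd s,\qquad g\in\Dom\K .
\end{equation}
In \cite{D}, $\K_t^*$ is the adjoint of $\K$ in $L^2([0,t])$. Since $K$ is
triangular, that adjoint, extended by zero, satisfies \eqref{eq:adj} and
so agrees with ours.

Let $\Sm$ be the algebra of functionals \eqref{eq:cyl} with all
$g_j\in\Dom\K$. By Hypothesis \ref{hyp:A}, it is dense in $L^p(\Omega)$
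and in $\D_{p,1}$ for $1<p<\infty$. We abbreviate $(\K\nabla)_s$ to $D_s$,
that is,
\[
 D_sF=\sum_j\partial_j\varphi(\delta g_1,\dots,\delta g_n)\,\K g_j(s),
 \qquad F\in\Sm .
\]
On a process, $D_s$ acts on the random coefficients only.

\begin{defn}\label{def:cyl}
A \emph{cylindrical process} is a finite sum $u=\sum_iF_ix_i$, where
$F_i\in\Sm$, $x_i\in\LL^2$, and $h_i(t):=\K_t^*x_i$ is defined for all
$t\in[0,1]$ and continuous in $t$ with values in $\LL^2$. We then set
\[
 U_t=\K_t^*u=\sum_iF_i\,h_i(t),\qquad V_t=\|U_t\|^2 .
\]
\end{defn}

\begin{rem}
These are the integrands of \cite{D}. Indeed, \eqref{eq:intro} involves
$\K\nabla u$, so it presupposes $\nabla F_i\in\Dom\K$ (take the $x_i$
linearly independent). Such an $F_i$ depends only on directions in
$\Dom\K$, hence belongs to $\Sm$.

The proof in \cite{D} relies on the H\"older continuity of $Z$, whereas we
ask only for the continuity of $h_i$. Under the hypotheses of \cite{D},
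this is automatic on the whole space on which they control $\K^*$. For
$\alpha\ge1/2$, they make $\K$ bounded, and every $x_i\in\LL^2$ qualifies.
For $\alpha<1/2$, they make $\K^*$ bounded on the Liouville space of order
$\beta=1/2-\alpha$, which is the Sobolev space $H^\beta(0,1)$
\cite[\S18]{SKM}. As $\beta<1/2$, the $p_t$ are uniformly bounded on
$H^\beta$ \cite{S}, and step functions are dense. Since
$\|\mathbf 1_{[s,t)}\|_{H^\beta}\le c|t-s|^\alpha$, the map
$t\mapsto p_tx$ is continuous in $H^\beta$ for step functions, hence for
all $x\in H^\beta$.
\end{rem}

The Skorohod integral of $u$ on $[0,t]$ is $\delta U_t$. The Stratonovich
integral of \cite{D} is the limit of the sums
$\sum_iF_i\,\delta(E_\pi h_i(t))$ as the mesh of the partition $\pi$ goes
to zero, where $E_\pi$ averages a function over each cell of $\pi$. Since
$E_\pi\to\Id$ strongly, \eqref{eq:ibp} and \eqref{eq:adj} give
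\begin{equation}\label{eq:strato}
 \int_0^tu(s)\circ\mathrm dX_s=\sum_iF_i\,\delta h_i(t)
 =\delta U_t+\int_0^tD_su(s)\dd s .
\end{equation}
For $\alpha<1/2$, \cite{D} first subtracts $u(t)$ from $u$ and then adds
$u(t)X_t$. This gives the same limit because $X_t=\delta(\K_t^*1)$.

The process $uf'(Z)$ is not cylindrical, and it need not lie in
$\Dom\K^*$. For instance, the paths of a fractional Brownian motion with
$H\le1/4$ are almost surely outside this domain \cite{CN}. Its integral
must therefore be defined by duality, as in \cite{CN}. This duality is
also what the argument of \cite{D} addresses.

\begin{defn}\label{def:div}
For $w\in L^2(\Omega\times[0,1])$ and $\Xi\in L^2(\Omega)$, we write
$\Xi=\delta(\K_t^*w)$ if
\begin{equation}\label{eq:dual}
 \esp{\psi\,\Xi}=\esp{\int_0^tw(s)\,D_s\psi\dd s}
 \qquad\text{for all }\psi\in\Sm .
\end{equation}
\end{defn}

By the density of $\Sm$, there is at most one such $\Xi$.

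\begin{rem}\label{rem:ordinary}
Suppose that \eqref{eq:dual} holds, and that $\K_t^*w$ exists almost
surely and belongs to $L^p(\Omega;\LL^2)$ for some $p\in(1,2]$. This last
condition always holds when $\K$ is bounded, hence for $\alpha\ge1/2$. By
\eqref{eq:adj}, the right side of \eqref{eq:dual} is
$\mathrm E\langle\K_t^*w,\nabla\psi\rangle$. Since $\Sm$ is dense in
$\D_{p/(p-1),1}$, the process $\K_t^*w$ lies in the domain of the ordinary
divergence, and its divergence is $\Xi$.
\end{rem}

\begin{rem}\label{rem:test}
Identity \eqref{eq:dual} extends to every $\psi\in\D_{2,1}$ such that
$\K\nabla\psi\in L^2(\Omega\times[0,1])$. Let $P_m$ be the spectral
projection of $|\K|$ on $[0,m]$, let $\mathcal F_m$ be generated by the
variables $\delta(P_mh)$, and put $\psi_m=\mathrm E[\psi\,|\,\mathcal F_m]$.
Then $\nabla\psi_m=P_m\mathrm E[\nabla\psi\,|\,\mathcal F_m]$, and $P_m$
commutes with $|\K|$. Hence $\psi_m\to\psi$ and
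$\K\nabla\psi_m\to\K\nabla\psi$ in mean square. As $\K$ is bounded on the
range of $P_m$, each $\psi_m$ is in turn a limit, in the same sense, of
cylindrical functionals with directions in that range.
\end{rem}

\section{It\^o formula}\label{sec:ito}

Let $u$ be a cylindrical process. To treat both integrals at once, we
allow a drift $b=\sum_iG_iy_i$, a finite sum with $G_i\in\Sm$ and
$y_i\in\LL^1$, and we consider
\[
 Z_t=z+\delta U_t+A_t,\qquad A_t=\int_0^tb(s)\dd s,\qquad z\in\R .
\]
The Skorohod case is $b=0$. By \eqref{eq:strato}, the Stratonovich case is
$b(s)=D_su(s)$. The processes $\delta h_i(t)$ are continuous in mean
square, and we take jointly measurable versions of them. The next
assumption is the condition $u\in\mathcal R$ of \cite[Hypothesis 3]{D}.

\begin{hyp}\label{hyp:B}
For each $t\in(0,1)$, the quotient $(V_{t+\varepsilon}-V_t)/\varepsilon$
has a limit $\dot V_t$ in $L^1(\Omega)$ as $\varepsilon\downarrow0$.
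\end{hyp}

Hypotheses \ref{hyp:A} and \ref{hyp:B} are in force from now on. We say
that $\dot V$ is \emph{integrable} if $\int_0^1|\dot V_s|\dd s<\infty$
almost surely. This is necessary for the first time integral in
\eqref{eq:intro} to exist for both $f=\sin$ and $f=\cos$.

\begin{lemma}\label{lem:V}
We can write $V_t=\sum_\ell\Phi_\ell\,a_\ell(t)$, where the $\Phi_\ell$
are among the products $F_iF_j$ and the $a_\ell$ are deterministic,
continuous on $[0,1]$ and right differentiable on $(0,1)$. If $\dot V$ is
integrable, the $a_\ell$ are absolutely continuous.
\end{lemma}
\begin{proof}
The path $V_t=\sum_{i,j}F_iF_j\langle h_i(t),h_j(t)\rangle$ is continuous
and right differentiable in a finite dimensional subspace of
$L^1(\Omega)$. Extract a basis $(\Phi_\ell)$ from the products $F_iF_j$,
and let $a_\ell(t)$ be the coordinates of $V_t$. This proves the first
claim. If $\dot V$ is integrable, the random vector $(\Phi_\ell)$ lies
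almost surely in the subspace
$\{(c_\ell):\sum_\ell c_\ell\dot a_\ell\in\LL^1\}$. The $\Phi_\ell$ being
linearly independent, this subspace is the whole space. So each
$\dot a_\ell$ is in $\LL^1$, and Proposition \ref{prop:ftc} applies.
\end{proof}

\begin{lemma}\label{lem:main}
Let $f\in\mathcal C_b^2$ and $\psi\in\Sm$. Set
$\Gamma(t)=\esp{\psi f(Z_t)}$ and
\[
 \Lambda_t=f'(Z_t)\,b(t)+f''(Z_t)\Bigl(\tfrac12\dot V_t
 +u(t)\,\delta(\K_t^*D_tu)+u(t)\,D_tA_t\Bigr).
\]
Then, for almost every $t$,
\begin{equation}\label{eq:main}
 \dot\Gamma(t)=\esp{f'(Z_t)\,u(t)\,D_t\psi}+\esp{\psi\,\Lambda_t}.
\end{equation}
If $\dot V$ is integrable, $\Gamma$ is absolutely continuous.
\end{lemma}

\begin{proof}
Choose orthonormal $e_1,\dots,e_n\in\Dom\K$ such that $\psi$, the $F_i$
and the $G_i$ are functions of $\xi=(\delta e_1,\dots,\delta e_n)$. Let
$\Pi$ be the orthogonal projection onto their span, let
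$\Pi^\perp=\Id-\Pi$, and put $k_s=\sum_j\K e_j(s)\,e_j$. On functions of
$\xi$ we have $D_s=\nabla_{k_s}$. Moreover, by \eqref{eq:adj},
\begin{equation}\label{eq:proj}
 \Pi U_t=\sum_{i,j}F_i\,e_j\int_0^tx_i(s)\,\K e_j(s)\dd s
 =\int_0^tu(s)\,k_s\dd s .
\end{equation}

\emph{Conditioning.} Since $\nabla F_i$ lies in the range of $\Pi$, the
first identity in \eqref{eq:ibp} gives
\[
 Z_t=M_t+\sum_iF_i\,\delta\bigl(\Pi^\perp h_i(t)\bigr),
 \qquad M_t:=z+A_t+\delta(\Pi U_t).
\]
Here $M_t$ and the $F_i$ are functions of $\xi$, while the
$\delta(\Pi^\perp h_i(t))$ form a centered Gaussian vector independent of
$\xi$. Given $\xi$, the variable $Z_t$ is therefore Gaussian with mean
$M_t$ and variance
\[
 v_t:=\|\Pi^\perp U_t\|^2=V_t-\|\Pi U_t\|^2\ge0 .
\]
In the notation of Lemma \ref{lem:heat}, this means that
\begin{equation}\label{eq:cond}
 \esp{f^{(r)}(Z_t)\,\big|\,\xi}=Q_r(M_t,v_t),\qquad r=0,1,2 .
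\end{equation}
In particular, $\Gamma(t)=\esp{\psi\,Q_0(M_t,v_t)}$.

\emph{Chain rule.} By \eqref{eq:proj} and Lemma \ref{lem:V}, $M_t-z$ and
$v_t$ are finite sums of terms $\Phi\,a(t)$, with $\Phi$ a cylindrical
function of $\xi$. Each $a$ is one of the $a_\ell$, a primitive of some
$y_i$ or $x_i\K e_j$, or a product of two such primitives. As $Q_0$ is
Lipschitz, there is an integrable random variable $\Theta$ such that, for
all $s$ and $t$,
\begin{equation}\label{eq:lip}
 \bigl|\psi\,Q_0(M_s,v_s)-\psi\,Q_0(M_t,v_t)\bigr|
 \le\Theta\sum_a|a(s)-a(t)| .
\end{equation}
If $\dot V$ is integrable, every $a$ is absolutely continuous, and hence
so is $\Gamma$.

Now let $t\in(0,1)$ be a Lebesgue point of all the $y_i$ and $x_i\K e_j$.
Every $a$ is right differentiable at $t$, and \eqref{eq:proj} yields
\[
 \dot M_t=b(t)+\delta\bigl(u(t)k_t\bigr),\qquad
 \dot v_t=\dot V_t-2u(t)\langle U_t,k_t\rangle .
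\]
By \eqref{eq:lip}, we may differentiate $\Gamma$ under the expectation.
Since $\psi$, $\dot M_t$ and $\dot v_t$ are functions of $\xi$, Lemma
\ref{lem:heat} and \eqref{eq:cond} give
\begin{equation}\label{eq:chain}
\begin{split}
 \dot\Gamma(t)={}&\esp{\psi f'(Z_t)\bigl(b(t)+\delta(u(t)k_t)\bigr)}\\
 &+\esp{\psi f''(Z_t)\bigl(\tfrac12\dot V_t
   -u(t)\langle U_t,k_t\rangle\bigr)}.
\end{split}
\end{equation}

\emph{Integration by parts.} The variable $Z_t$ is cylindrical, so
$\psi f'(Z_t)$ belongs to $\D_{2,1}$. By \eqref{eq:comm},
\[
 \nabla_{k_t}Z_t=\langle U_t,k_t\rangle+\delta(\K_t^*D_tu)+D_tA_t .
\]
The second identity in \eqref{eq:ibp} thus gives
\begin{multline*}
 \esp{\psi f'(Z_t)\,\delta(u(t)k_t)}=\esp{f'(Z_t)\,u(t)\,D_t\psi}\\
 +\esp{\psi f''(Z_t)\,u(t)\bigl(\langle U_t,k_t\rangle
 +\delta(\K_t^*D_tu)+D_tA_t\bigr)}.
\end{multline*}
Insert this in \eqref{eq:chain}. The two terms containing
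$\langle U_t,k_t\rangle$ cancel, and \eqref{eq:main} remains.
\end{proof}

The proof gives \eqref{eq:main} at every $t\in(0,1)$ when the $y_i$ and
$x_i\K e_j$ are continuous. The derivative is two-sided if the limit in
Hypothesis \ref{hyp:B} is.

\begin{thm}\label{thm:ito}
Assume Hypotheses \ref{hyp:A} and \ref{hyp:B}, with $\dot V$ integrable.
For every $f\in\mathcal C_b^2$ and every $t\in[0,1]$, the divergence
$\delta(\K_t^*(uf'(Z)))$ exists in the sense of Definition \ref{def:div}
and, almost surely,
\begin{align*}
 f(Z_t)=f(z)&+\delta\bigl(\K_t^*(u\,f'(Z))\bigr)
 +\int_0^tf'(Z_s)\,b(s)\dd s+\frac12\int_0^tf''(Z_s)\,\dot V_s\dd s\\
 &+\int_0^tf''(Z_s)\,u(s)\bigl(\delta(\K_s^*D_su)+D_sA_s\bigr)\dd s .
\end{align*}
In particular, \eqref{eq:intro} holds when $z=0$ and $b=0$.
\end{thm}
\begin{proof}
Since $f'$, $f''$ and the $\|h_i(s)\|$ are bounded,
\[
 \|\Lambda_s\|_{L^2(\Omega)}\le c\Bigl(\sum_i|y_i(s)|
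 +\sum_\ell|\dot a_\ell(s)|+\sum_{i,j}|x_i(s)\,\K e_j(s)|\Bigr),
\]
and the right side is in $\LL^1$. Hence
$\Xi=f(Z_t)-f(z)-\int_0^t\Lambda_s\dd s$ belongs to $L^2(\Omega)$.
Integrate \eqref{eq:main} over $[0,t]$ and apply Fubini's theorem. The
result is \eqref{eq:dual} for this $\Xi$ and $w=uf'(Z)$.
\end{proof}

By Remark \ref{rem:ordinary}, the theorem holds with the ordinary
divergence as soon as $\K_t^*(uf'(Z))$ exists and has a moment of some
order $p>1$. We finally obtain Lemma 6.1 and Corollary 6.1 of \cite{D}.

\begin{cor}\label{cor:strato}
Let $Z_t=z+\int_0^tu(s)\circ\mathrm dX_s$, $f\in\mathcal C_b^2$ and
$\psi\in\Sm$. For almost every $t$, the function $\esp{\psi f(Z_t)}$ has
the right derivative
\begin{multline*}
 \esp{f'(Z_t)\,D_t\bigl(u(t)\psi\bigr)}
 +\frac12\,\esp{\psi f''(Z_t)\,\dot V_t}\\
 +\esp{\psi f''(Z_t)\,u(t)\Bigl(\delta(\K_t^*D_tu)
 +D_t\int_0^tD_ru(r)\dd r\Bigr)}.
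\end{multline*}
If $\dot V$ is integrable, the integral of this expression over $[0,t]$
equals $\esp{\psi f(Z_t)}-f(z)\esp{\psi}$ for every $t$. The last
assertion also holds for the functionals $\psi$ of Remark \ref{rem:test}.
\end{cor}
\begin{proof}
Take $b(s)=D_su(s)$ in Lemma \ref{lem:main} and use
$u(t)D_t\psi+\psi D_tu(t)=D_t(u(t)\psi)$. For the last assertion, apply
Remark \ref{rem:test} to Theorem \ref{thm:ito}.
\end{proof}

\begin{rem}
In \cite{D}, this corollary is further rearranged by substituting
\[
 D_sZ_s=(\K U_s)(s)+\delta(\K_s^*D_su)+D_sA_s .
\]
The same substitution can be made here whenever the diagonal value
$(\K U_s)(s)$ is defined. As observed in \cite{D}, that value is infinite
for fractional Brownian motion with $H<1/2$. We make no claim about the
convergence of the Stratonovich sums of $uf'(Z)$.
\end{rem}

\begin{rem}
In the proof of Lemma \ref{lem:main}, the operator $\K$ enters only
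through \eqref{eq:adj}. The directions of $u$ may therefore be taken in
any larger linear space on which $x_i\,(Kg)'$ is integrable and
\eqref{eq:adj} holds for $x=x_i$. For fractional Brownian motion, this
allows $u\equiv\varphi(X_{t_1},\dots,X_{t_n})$ for every $H\in(0,1)$. For
$\K=\Id$, Theorem \ref{thm:ito} is the cylindrical case of the
anticipating It\^o formula of Nualart and Pardoux \cite{NP}.
\end{rem}

\end{document}
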